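\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\VCone}{VCone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inter}{inter}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Self-similar vertical curves in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vertical curve in the Heisenberg group $\HH$ is a set that obeys a cone condition around the center. Antonelli and Young proved that, however narrow the cone, the Hausdorff dimension of a connected vertical curve can lie on either side of $2$. We derive this theorem from one identity in the group law and one geometric series. The examples are lifts of planar curves close to L\'evy's C curve, and they realize every dimension $D\neq 2$ sufficiently close to $2$.

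We also give short independent proofs of the other two theorems of the same paper, on intersections of intrinsic Lipschitz graphs and on contact diffeomorphisms with small fibers.
\end{abstract}

\maketitle

\section{Introduction}

In the first Heisenberg group $\HH$, two transverse surfaces meet along a curve that can be far rougher than either surface. For $C^1_H$ surfaces, these curves were studied in \cite{KozArticle,KozThesis,LM}, and Kozhevnikov showed that they always have Hausdorff dimension $2$. Antonelli and Young \cite{AY} discovered that this fails for intrinsic Lipschitz (iLip) graphs. The purpose of this paper is to give a short proof of their result.

We write $\HH=\CC\times\R$, with the Kor\'anyi distance $d$ and the projection $\pi(v,z)=v$; see Section~\ref{sec:prelim}. For $\lambda>0$, put
\[
\VCone_\lambda:=\{(v,z):|z|\ge\lambda|v|^2\},\qquad
\VCone^+_\lambda:=\{(v,z):z\ge\lambda|v|^2\}.
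\]
Following \cite{AY}, we call $E\subset\HH$ a \emph{$\lambda$--vertical curve} when $p^{-1}q\in\VCone_\lambda$ for all $p,q\in E$. A continuous map $\gamma$ from an interval to $\HH$ is a \emph{$\lambda$--vertical map} when its \emph{increments} $\gamma(s)^{-1}\gamma(t)$, $s<t$, all lie in $\VCone_\lambda^+$. Its image is then a connected $\lambda$--vertical curve.

Our main result is a more precise form of \cite[Theorem 1.4]{AY}.

\begin{thm}\label{thm:main}
Let $\lambda>0$. For every $D\ne2$ sufficiently close to $2$, there is a $\lambda$--vertical map $\gamma\from[0,1]\to\HH$ such that
\begin{equation}\label{eq:snowflake}
d(\gamma(s),\gamma(t))\approx_D|s-t|^{1/D}\qquad\text{for all }s,t\in[0,1].
\end{equation}
The image of $\gamma$ has Hausdorff dimension $D$. In particular, there exist connected $\lambda$--vertical curves $E$ and $E'$ with $\dim_H(E)<2<\dim_H(E')$.
\end{thm}

As in \cite{AY}, such curves can be found arbitrarily close to any smooth vertical curve with no horizontal tangent; see Proposition~\ref{prop:approx}.

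The link with iLip graphs is the following theorem, whose terminology is recalled in Section~\ref{sec:graphs}.

\begin{thm}[{\cite[Theorem 1.3]{AY}}]\label{thm:intersections}
Fix distinct vertical planes $W_1,W_2$. For all sufficiently large $\lambda$, one can choose $L,L'\in(0,1)$ so that the following hold.
\begin{enumerate}
\item Two entire $L$--iLip graphs, one over $W_1$ and one over $W_2$, meet in a nonempty, closed, connected $\lambda$--vertical curve without endpoints.
\item Every $\lambda$--vertical curve $E$ lies in a vertical curve of the form $\Gamma_1\cap\Gamma_2$, where $\Gamma_i$ is an entire $L'$--iLip graph over $W_i$. Equality holds when $E$ is nonempty, closed, connected, and without endpoints.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:graphs}
Fix distinct vertical planes $W_1,W_2$ and $L\in(0,1)$. Every $D\neq2$ sufficiently close to $2$ is the Hausdorff dimension of the intersection of two entire $L$--iLip graphs over $W_1$ and $W_2$.
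\end{cor}

Finally, we reprove the theorem of \cite{AY} on fibers.

\begin{thm}[{\cite[Theorem 1.6]{AY}}]\label{thm:fibers}
Let $B$ be the closed unit ball of $\HH$ and let $\varepsilon>0$. Some contact diffeomorphism $\beta\from B\to B$ is compactly supported in $\inter(B)$, moves every point a distance less than $\varepsilon$, and satisfies
\[
\int_{\CC}\cH^2\big((\pi\circ\beta)^{-1}(v)\big)\ud v<\varepsilon.
\]
\end{thm}

\subsection{Methods}
The examples in \cite{AY} are limits of smooth curves, each obtained from the last by a helical perturbation. We instead work on the paraboloid $\{z=\Lambda|v|^2\}$. For a suitable $\Lambda=\Lambda(r)$, every point of this paraboloid is the product of two others, both smaller by the factor $r$. Repeating this factorization produces a curve of dimension $D$, where $2r^D=1$. The key fact is that $\Lambda(r)\to\infty$ as $D\to2$ from either side. Every dyadic increment of the curve is a product of points of the paraboloid with geometrically decaying sizes. Their heights are proportional to $\Lambda$, while the commutator terms are bounded independently of $\Lambda$. This gives the cone condition and \eqref{eq:snowflake} at once.

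For Theorem~\ref{thm:intersections}, we write the intersection as $\{\pi=h\}$ for a Lipschitz map $h$ and apply Brouwer's fixed point theorem. For Theorem~\ref{thm:fibers}, we run one contact flow until it has squeezed most of $B$ into a set of small volume. No result of \cite{AY} is used in any proof.

\subsection{Structure}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} opens with the complete proof of Theorem~\ref{thm:main}, which needs only the estimate \eqref{eq:product}; it continues with the approximation result and a discussion of earlier work. Theorem~\ref{thm:intersections} and Corollary~\ref{cor:graphs} are proved in Section~\ref{sec:graphs}, and Theorem~\ref{thm:fibers} in Section~\ref{sec:fibers}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{The group law}
With $v=x+iy$, the product and the distance on $\HH$ are
\[
(v,z)(v',z')=\big(v+v',\,z+z'+\tfrac12\Imag(\bar vv')\big),\qquad d(p,q)=|p^{-1}q|,
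\]
where $|(v,z)|=(|v|^4+16z^2)^{1/4}$. The metric $d$ is complete and left-invariant. For $u\in\CC\setminus\{0\}$, the automorphism $\delta_u(v,z):=(uv,|u|^2z)$ multiplies distances by $|u|$ and preserves $\VCone^+_\lambda$.

If $(v,z)=(v_1,z_1)\cdots(v_m,z_m)$ and $S=\sum_j|v_j|$, then the group law gives
\begin{equation}\label{eq:product}
|v|\le S,\qquad \Big|z-\sum_j z_j\Big|\le\frac12\sum_{j<k}|v_j||v_k|\le\frac{S^2}{4}.
\end{equation}

We write $z(p)$ for the last coordinate of $p$ and $\vol$ for Lebesgue measure. Hausdorff measures are defined by sums of powers of $d$--diameters. The symbol $\approx$ denotes comparability up to positive constants, which may depend on any subscript.

\subsection{Smooth curves and contact flows}
The horizontal distribution is the kernel of $\theta:=\mathrm{d}z-\frac12(x\ud y-y\ud x)$. It is spanned by the left-invariant fields $X=\partial_x-\frac y2\partial_z$ and $Y=\partial_y+\frac x2\partial_z$, and a diffeomorphism is \emph{contact} if it preserves this distribution. We set $Z=\partial_z$.

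For a smooth curve $\sigma$ on a compact interval, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\sigma(s)^{-1}\sigma(t)=\big(O(|t-s|),\ \theta(\sigma'(s))(t-s)+O(|t-s|^2)\big).
\end{equation}
Hence $d(\sigma(s),\sigma(t))^2\le4|\theta(\sigma'(s))||t-s|+O(|t-s|^2)$. Cutting the interval into $N$ equal parts and letting $N\to\infty$, we obtain
\begin{equation}\label{eq:H2}
\cH^2(\sigma)\le4\int|\theta(\sigma'(s))|\ud s.
\end{equation}

For $\psi\in C_c^\infty(\HH)$, let $V_\psi:=(Y\psi)X-(X\psi)Y+\psi Z$, as in \cite{KR}. Since $\mathrm{d}\theta=-\mathrm{d}x\wedge\mathrm{d}y$, Cartan's formula gives $\mathcal L_{V_\psi}\theta=(Z\psi)\theta$. The flow $\phi_t$ of $V_\psi$ therefore satisfies $\phi_t^*\theta=f_t\theta$ with $f_t>0$. Its Jacobian is $f_t^2$, because $-\theta\wedge\mathrm{d}\theta$ is the volume form.

\section{Self-similar vertical curves}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
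Let $r=2^{-1/D}$. For $D\neq 2$ close to $2$, we have $\frac12<r\le\frac34$ and $2r^2\ne1$. Put
\[
b=\pm\sqrt{r^2-\tfrac14},\qquad c=\tfrac12+ib,\qquad \Lambda=\frac{b}{2(1-2r^2)},
\]
with the sign of $b$ chosen so that $\Lambda>0$. As $D\to2$, we have $2r^2\to1$ and $|b|\to\frac12$, so we may assume that $\Lambda\ge64\lambda+16$.

Let $g(v):=(v,\Lambda|v|^2)$. Since $c+\bar c=1$, $|c|=r$, and $\Imag(c^2)=b$,
\begin{equation}\label{eq:split}
g(\bar cv)\,g(cv)=\big(v,\,(2r^2\Lambda+\tfrac b2)|v|^2\big)=g(v).
\end{equation}
We define $\gamma$ on the dyadic rationals by bisection. Set $\gamma(0)=\0$ and $\gamma(1)=g(1)$. If the increment over a dyadic interval $[s,t]$ is $g(v)$, set $\gamma(\frac{s+t}2)=\gamma(s)g(\bar cv)$. By \eqref{eq:split}, the two halves have increments $g(\bar cv)$ and $g(cv)$. Thus every dyadic interval of length $2^{-n}$ has an increment $g(v)$ with $|v|=r^n$.

Now let $s<t$ be any dyadic rationals in $[0,1]$, and cut $[s,t]$ into its maximal dyadic subintervals. Each length occurs at most twice, since the parents of these intervals are distinct and contain $s$ or $t$ in their interiors. If $2^{-n}$ is the largest length, then $2^{-n}\le t-s\le4\cdot2^{-n}$, and
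\[
(v,z):=\gamma(s)^{-1}\gamma(t)=g(v_1)\cdots g(v_m),
\]
where
\[
\max_j|v_j|=r^n,\qquad \sum_j|v_j|\le\frac{2r^n}{1-r}\le8r^n.
\]
By \eqref{eq:product},
\begin{equation}\label{eq:key}
|v|^2\le64r^{2n},\qquad(\Lambda-16)r^{2n}\le z\le(64\Lambda+16)r^{2n}.
\end{equation}
Therefore $z\ge\lambda|v|^2$ and $d(\gamma(s),\gamma(t))\approx_D r^n\approx(t-s)^{1/D}$.

In particular, $\gamma$ is uniformly continuous. Its continuous extension to $[0,1]$ is a $\lambda$--vertical map satisfying \eqref{eq:snowflake}. Finally, \eqref{eq:snowflake} shows that $\cH^D(\gamma([0,1]))$ is comparable to the length of $[0,1]$, so the image has dimension $D$.
\end{proof}

\subsection{Approximating smooth curves}
Concatenating copies of $\gamma$ recovers the approximation by curves of fractional dimension in \cite[Proposition 5.5]{AY}, with the dimension now prescribed.

\begin{prop}\label{prop:approx}
Let $0<\lambda'<\lambda$ and let $D\ne2$ be sufficiently close to $2$. Every smooth $\lambda$--vertical map $\alpha\from[0,1]\to\HH$ with $\theta(\alpha')>0$ is a uniform limit of $\lambda'$--vertical maps that join $\alpha(0)$ to $\alpha(1)$ and have images of dimension $D$.
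\end{prop}

\begin{proof}
Since $\lambda'<\lambda$, there is a $\mu>1$ such that
\[
\lambda P^2-\tfrac12AP+\tfrac{\mu-1}{4}A^2\ge\lambda'(P+A)^2\qquad\text{for all }A,P\ge0.
\]
Then any product of one element $p\in\VCone_\lambda^+$ and at most four elements $a_j\in\VCone_\mu^+$ lies in $\VCone^+_{\lambda'}$. Indeed, with $P=|\pi(p)|$ and $A=\sum|\pi(a_j)|$, the left side above bounds its height from below, by \eqref{eq:product}.

Take $\gamma$, $g$, and $\Lambda$ from the preceding proof, with $\mu$ in place of $\lambda$. For $u\neq0$, the copy $\delta_u\circ\gamma$ is a $\mu$--vertical map from $\0$ to $g(u)$, with dimension $D$ and diameter $O(|u|)$.

Cut $[0,1]$ into $N$ equal intervals, and let $(v,z)$ be the increment of $\alpha$ over one of them. By \eqref{eq:taylor}, $|v|=O(1/N)$ and $z\approx_\alpha1/N$. For large $N$, we can thus choose $u$ with $\Imag(\bar uv)=0$, $|v|<|u|=O(N^{-1/2})$, and $z=\Lambda(\frac12|v|^2+2|u|^2)$. Then
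\[
(v,z)=g(\tfrac v2+u)\,g(\tfrac v2-u).
\]
On this interval, replace $\alpha$ by the concatenation of left translates of the two corresponding copies of $\gamma$. Doing so on every interval gives a map that agrees with $\alpha$ at the points $k/N$, stays within $O(N^{-1/2})$ of $\alpha$, and has an image of dimension $D$. Each of its increments is a product of one, possibly trivial, increment of $\alpha$ and at most four increments of copies of $\gamma$. It is therefore $\lambda'$--vertical.
\end{proof}

\subsection{Relation to earlier work}
The only earlier proof of the last assertion of Theorem~\ref{thm:main} that we know is the one in \cite[Section 5]{AY}, to which the sequel \cite{AYcoarea} refers. That proof uses an area formula for smooth curves, a notion of slope that gives verticality at small scales, a lemma controlling slope and vertical speed under a helical perturbation, a stability lemma for cones, and a coarse monotonicity property of vertical curves. It then checks the cone condition in three ranges of scales, and it locates the dimension in an interval. Here \eqref{eq:split} and \eqref{eq:key} replace all of these steps.

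The ingredients of our construction are classical. The projection $\pi\circ\gamma$ belongs to the family of curves studied by Ces\`aro and L\'evy \cite{Levy}; the excluded value $D=2$ gives the C curve. Lifts of planar self-similar sets to $\HH$, including their connectedness and dimension, were studied by Balogh, Hoefer-Isenegger, and Tyson \cite{BHT,BT}, and the image of $\gamma$ is a horizontal fractal in their sense. Building a lift on dyadic points and estimating it by chaining is standard in rough path theory; see Lyons and Victoir \cite{LV}. Kozhevnikov \cite{KozArticle} lifted planar fractals and lacunary Fourier series to obtain $C^1_H$ fibers with prescribed Euclidean dimension, or with zero or infinite $\cH^2$ measure; those fibers have dimension $2$ in $\HH$. What we add is the observation that the self-similar lifts become arbitrarily vertical as $D\to2$.

\section{Intersections of intrinsic Lipschitz graphs}\label{sec:graphs}

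A \emph{vertical plane} $W$ is the kernel of a homomorphism $\ell(v,z)=\langle v,\nu\rangle$, where $\nu\in\CC=\R^2$ is a unit vector. Let $W^\perp=\R\nu\times\{0\}$. The function $\ell$ is $1$--Lipschitz and maps each coset $pW^\perp$ isometrically onto $\R$, so $d(p,W)=|\ell(p)|$.

For $L\in(0,1)$, a set $\Gamma$ is an \emph{$L$--iLip graph over $W$} if $d(p^{-1}q,W)\le Ld(p,q)$ for all $p,q\in\Gamma$, that is, if $\ell|_\Gamma$ is $L$--Lipschitz. Such a set meets each coset $pW^\perp$ at most once, and it is \emph{entire} if it meets all of them. Similarly, $E$ is a $\lambda$--vertical curve exactly when $\pi|_E$ is $k(\lambda)$--Lipschitz, where
\[
k(\lambda):=(1+16\lambda^2)^{-1/4}.
\]

Write $z_{pq}:=z(p^{-1}q)$. This is nonzero for distinct points of a vertical curve $E$. A point $p\in E$ is an \emph{endpoint} if $z_{pq}$ does not take both signs as $q$ ranges over $E$. This agrees with the usual notion, since along an injective path $\gamma$ in $E$ the sign of $z_{\gamma(s)\gamma(t)}$ is constant for $s<t$.

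The first lemma is essentially the extension theorem of Naor and Young \cite[Theorem 27]{NY}. In the second, the combination of a topological existence argument with bisection follows Kozhevnikov's treatment of $C^1_H$ fibers \cite{KozArticle}.

\begin{lemma}\label{lem:level}
If $h\from\HH\to\R$ is $L$--Lipschitz with $L<1$, then $\{\ell=h\}$ is an entire $L$--iLip graph over $W$. Every $L$--iLip graph $\Gamma$ over $W$ lies in such a set, and equals it if $\Gamma$ is entire.
\end{lemma}

\begin{proof}
The function $\ell$ is $L$--Lipschitz on $\{\ell=h\}$, and this set meets every coset $pW^\perp$ by the contraction principle. Given $\Gamma\ne\emptyset$, take McShane's extension $h(p)=\inf_{q\in\Gamma}(\ell(q)+Ld(p,q))$ of $\ell|_\Gamma$. If $\Gamma$ is entire, both sets meet each coset exactly once, so they coincide.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $\mu\ge2$ and let $h\from\HH\to\CC$ be $k(\mu)$--Lipschitz. Then $F=\{\pi=h\}$ is a nonempty, closed, connected $\mu$--vertical curve without endpoints. No proper subset of $F$ has all of these properties.
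\end{lemma}

\begin{proof}
The set $F$ is closed, and it is $\mu$--vertical because $\pi|_F=h|_F$. Given $p\in\HH$ and $t\in\R$, the continuous map $T(v)=h(p\cdot(v,t))-\pi(p)$ satisfies $|T(v)|\le|T(0)|+k(\mu)|v|$, so it sends a large disk into itself. By Brouwer's theorem, $p\cdot(v,t)\in F$ for some $v$. Hence $F$ is nonempty and has no endpoints.

Let $p,q\in F$ and $p^{-1}q=(w,t)$. Choose $m=p\cdot(v,t/2)\in F$. Since $|v|^2,|w|^2\le|t|/2$,
\[
|z_{pm}|=\tfrac12|t|,\qquad|z_{mq}|\le\tfrac12|t|+\tfrac12|v||w|\le\tfrac34|t|.
\]
Repeated bisection gives a map from the dyadic rationals of $[0,1]$ to $F$ whose increments over dyadic intervals of length $2^{-n}$ have norm $O((3/4)^{n/2})$. Summing over maximal dyadic intervals, as in Section~\ref{sec:main}, shows that it is uniformly continuous. It extends to a path in $F$ from $p$ to $q$, so $F$ is connected.

For the last assertion, note that if $a,b,c\in F$ and $z_{ab},z_{bc}\ge0$, then
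\begin{equation}\label{eq:order}
z_{ac}\ge z_{ab}+z_{bc}-\tfrac14\sqrt{z_{ab}z_{bc}}\ge\tfrac12(z_{ab}+z_{bc}).
\end{equation}
Thus, as in \cite{AY}, the condition $z_{ab}\ge0$ defines a total order $a\preceq b$ on $F$. Let $E\subset F$ be nonempty, closed, and connected, and let $q\in F\setminus E$. Then $z_{qa}$ has constant sign for $a\in E$; by symmetry, suppose it is positive. The sets $E_p=\{a\in E:a\preceq p\}$, $p\in E$, are nonempty, closed, and nested. They are also bounded, since $0<z_{qa}\le2z_{qp}$ on $E_p$ by \eqref{eq:order}. By compactness they have a common point, which is an endpoint of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intersections}]
Write $W_i=\ker\ell_i$, and choose $M\ge1$ with $|\pi|\le M\max(|\ell_1|,|\ell_2|)$. By Lemma~\ref{lem:level}, two entire $K$--iLip graphs over $W_1$ and $W_2$ meet in a set $\{\pi=h\}$, where $h$ is $MK$--Lipschitz. Let $\lambda\ge2$ be so large that $Mk(\lambda)\le k(2)$, and set $L=k(\lambda)/M$ and $L'=k(\lambda)$.

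Part (1) is Lemma~\ref{lem:fixed} with $\mu=\lambda$. In part (2), $E$ is an $L'$--iLip graph over each $W_i$, so Lemma~\ref{lem:level} provides entire $L'$--iLip graphs $\Gamma_i\supset E$. Now apply Lemma~\ref{lem:fixed} to $\Gamma_1\cap\Gamma_2$ with $\mu=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Take $\lambda$ as above with $k(\lambda)\le L$, and let $\gamma$ be the map constructed for Theorem~\ref{thm:main}. The bisection rule gives
\[
\gamma\big(\tfrac{1+t}{4}\big)=\gamma\big(\tfrac14\big)\,\delta_{r^2}(\gamma(t)).
\]
The iterated preimages of $[0,1]$ under $t\mapsto\frac{1+t}4$ exhaust $\R$, and $r^2=4^{-1/D}$. This identity therefore extends $\gamma$ to a $\lambda$--vertical map on $\R$ that still satisfies \eqref{eq:snowflake}. Its image is closed, connected, without endpoints, and of dimension $D$. Apply Theorem~\ref{thm:intersections}(2).
\end{proof}

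\section{Contact flows with small fibers}\label{sec:fibers}

We retain two ideas from \cite[Section 6]{AY}: a Vitali packing, and the fact that the measure of the fibers is governed by the square root of the Jacobian. A single flow takes the place of the induction on scales, and \eqref{eq:H2} takes the place of the coarea formula.

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
Let $\chi(p)=\exp(-1/(1-|p|^4))$ on $\inter(B)$ and $\chi=0$ elsewhere, and let $\psi=-z\chi$. The field $V_\psi$ is smooth, vanishes outside $\inter(B)$, and satisfies
\[
V_\psi[z]=\psi-\tfrac12(x\psi_x+y\psi_y)=-z\big(\chi-\tfrac12(x\chi_x+y\chi_y)\big).
\]
Since $x\chi_x+y\chi_y\le0$, we get $V_\psi[z^2]\le-2\chi z^2$. Thus $z^2$ never increases along an orbit, and it decreases at a definite rate on any compact subset of $\inter(B)\setminus\{z=0\}$. The total time an orbit spends in such a subset is therefore bounded, uniformly over all orbits.

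Let $\eta>0$. By the Vitali covering theorem for the doubling measure $\vol$, there are finitely many disjoint closed balls $B_j\subset\inter(B)$, of diameter less than $\varepsilon$, with $\vol(B\setminus\bigcup B_j)<\eta$. Transport $V_\psi$ to each $B_j$ by a dilation and a left translation; these maps multiply $\theta$ by constants. Let $\phi_t$ be the flow of the sum of the transported fields, and write $\phi_t^*\theta=f_t\theta$. Each $\phi_t$ preserves every $B_j$ and fixes all other points.

Spheres and planes have volume zero. By the first paragraph, there are thus a compact set $K\subset B$ with $\vol(B\setminus K)<\eta$ and a $T<\infty$ such that no orbit spends more than time $T$ in $K$. By Fubini's theorem,
\[
\int_0^\infty\vol(\phi_t^{-1}(K))\ud t\le T\vol(B),
\]
so we can fix $t$ for which $A:=\phi_t^{-1}(K)$ has volume less than $\eta$. Since $\phi_t$ has Jacobian $f_t^2$, the Cauchy--Schwarz inequality on $A$ and on $B\setminus A$ gives
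\[
\int_Bf_t\le\sqrt{\vol(A)\vol(K)}+\sqrt{\vol(B\setminus A)\vol(B\setminus K)}\le2\sqrt{\eta\vol(B)}.
\]

Let $\beta=\phi_t^{-1}|_B$. It is supported in $\bigcup B_j$ and moves points by less than $\varepsilon$. The fiber $(\pi\circ\beta)^{-1}(v)$ is the curve $z\mapsto\phi_t(v,z)$, $(v,z)\in B$, and $\theta$ takes the value $f_t(v,z)$ on its velocity. By \eqref{eq:H2},
\[
\int_\CC\cH^2\big((\pi\circ\beta)^{-1}(v)\big)\ud v\le4\int_Bf_t\le8\sqrt{\eta\vol(B)},
\]
which is less than $\varepsilon$ for small $\eta$.
\end{proof}

\end{document}
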